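\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Res}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Local Limit Theorems for Mixing Random Fields]{Local Limit Theorems and Edgeworth Expansions for Strongly Mixing Random Fields}
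\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60F05, 60G60.}
\keywords{Local limit theorem; random field; strong mixing; $m$-dependence; Edgeworth expansion; Wasserstein distance; Stein's method}

\begin{abstract}
The central limit theorem describes the sum of a random field at the scale of its standard deviation. Existing theorems at the unit scale rely on a Gibbs, Markov or similar structure that produces conditionally independent summands. We show that no such structure is needed. We prove a local limit theorem for sums over cubes of any stationary field on $\Z^d$ with $2+\eta$ moments, positive asymptotic variance, and a sufficiently fast polynomial rate of strong mixing. For $m$-dependent fields, two moments are enough. No aperiodicity is assumed. The only obstruction is that sums over finite sets may be determined, modulo some number, by the field outside the set, and our formula accounts for it. With $4+\eta$ moments we give a necessary and sufficient condition for the one-term Edgeworth expansion, and deduce the exact constant in the Wasserstein-$p$ central limit theorem. The proofs combine a conditional form of Stein's method with repeated averaging over translates of the cube.
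\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A sum of many weakly dependent variables looks Gaussian at the scale of its standard deviation. Let $(X_v)_{v\in\Z^d}$, $d\ge2$, be a stationary random field, and set
\[
\Lambda_n:=\{1,\dots,n\}^d,\quad S_n:=\sum_{v\in\Lambda_n}X_v,\quad \sigma_n^2:=\Var(S_n),\quad W_n:=\frac{S_n-\E S_n}{\sigma_n}.
\]
Under mixing conditions $W_n$ converges in law to $\mathcal N(0,1)$ \cite{Bol82}. For $m$-dependent fields, Liu and Austern \cite{LA23} obtained the optimal rate in the Wasserstein distance of every order $p\ge1$:
\begin{equation}\label{eq:LA}
\mathcal W_p\bigl(\mathcal L(W_n),\mathcal N(0,1)\bigr)=\mathcal O(n^{-d/2}).
\end{equation}
They treated mixing fields in \cite{LA22}. The bound \eqref{eq:LA} says that $S_n$ can be coupled with a Gaussian variable up to an error of order one. It does not say what happens within that error. With what probability does $S_n$ take a given value, or fall in a given unit interval? What is the constant in \eqref{eq:LA}? For i.i.d.\ summands, the answers are the local limit theorems of \cite{Gne48,Sto65}, the expansion of \cite{Ess45}, and the limits computed in \cite{Ess58,Rio11}.

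These questions concern the characteristic function of $S_n$ at frequencies of order one, about which cumulants carry no usable information. The standard approach conditions on part of the field so that many blocks become independent, or nearly so. This needs a Markov property or a representation through independent variables. Mixing provides neither, and even $m$-dependence does not. To our knowledge, no local limit theorem has been available for general stationary $m$-dependent fields.

In this paper we prove one for all stationary fields that mix at a fast enough polynomial rate. For integer-valued fields, our main result (Theorem~\ref{thm:llt}) says that, uniformly in $k\in\Z$,
\begin{equation}\label{eq:intro}
\sigma_n\Pp(S_n=k)=q\,\Pp(S_n\equiv k \bmod q)\;\varphi\Bigl(\frac{k-\E S_n}{\sigma_n}\Bigr)+o(1).
\end{equation}
Here $\varphi$ is the standard normal density, and $q$ is the largest integer such that the sum over any finite set is determined modulo $q$ by the field outside that set. For instance, $q=1$ for every $\{0,1\}$-valued field in which $X_0$ is not a function of the other sites. We also prove the one-term Edgeworth expansion for the distribution function (Theorem~\ref{thm:edge}), and use it to find the limit of $n^{d/2}\mathcal W_p$ (Corollary~\ref{cor:wp}).

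The main idea is to use translation invariance in place of conditional independence. All translates of $\Lambda_n$ give the same characteristic function, so we may average over them and look for cancellation in the average. Some such input is necessary: \eqref{eq:intro} fails for general locally dependent arrays (Proposition~\ref{prop:counter}).

\subsection{Related Literature}
The closest results on local limits concern Gibbs fields. Dobrushin and Tirozzi \cite{DT77} showed that the central limit theorem implies the local one for finite-range interactions. Certain long-range interactions are treated in \cite{CCT79,EM22}, and sums of local functions of Gibbs fields in \cite{GH90}. Linear fields are covered by \cite{FPS21}. In one dimension there is a complete theory for uniformly elliptic Markov chains \cite{DS23}. Stein's method gives local bounds once the smoothness of the law has been established by other means \cite{RR15}.

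The closest results on expansions are those of G\"otze and Hipp \cite{GH83} for sequences and of Jensen \cite{Jen93} for fields. Besides mixing, they assume an approximate Markov property and a conditional Cram\'er condition, and they reach higher orders than we do. Heinrich \cite{Hei87} studied $m$-dependent fields built from independent variables. For weakly dependent sequences, \cite{JWZ21} relates the expansion to the high-frequency part of the characteristic function. The expansions in \cite{LA23} need no such conditions, but they apply to smooth test functions only. Further Wasserstein bounds under dependence appear in \cite{ZX26,HaL26}.

Several of our tools are classical. Lemma~\ref{lem:stein} is a conditional version of the argument of Stein, Tikhomirov and Bolthausen \cite{Ste72,Tik80,Bol82}, and Lemma~\ref{lem:origin} follows Tikhomirov's method. Lemma~\ref{lem:gamma}(c) is Esseen's argument for concentration functions. Averaging over shifts goes back to van der Corput. Repeated use of the Cauchy--Schwarz inequality appears in local limit theorems for subgraph counts \cite{GK16,SS22}, where independent inputs can be resampled. Definition~\ref{def:res} is a modular analogue of the number rigidity of Ghosh and Peres \cite{GP17}.

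\subsection{Paper Outline}
Section~\ref{sec:not} fixes notation and Section~\ref{sec:main} states the theorems. Section~\ref{sec:mdep} discusses $m$-dependent fields, Section~\ref{sec:wp} treats Wasserstein distances, and Section~\ref{sec:over} explains the proofs. Appendix~\ref{app:A} states the key lemmas and derives the theorems from them. The lemmas are proved in Appendices~\ref{app:B}--\ref{app:D}, and the remaining results in Appendix~\ref{app:E}.

\section{General Notations}\label{sec:not}
\subsection*{Notations for sets}
We write $[n]:=\{1,\dots,n\}$. On $\Z^d$, both $|\cdot|$ and $\dist$ refer to the maximum norm, and $e_1$ is the first basis vector. A cube of side $\ell$ is a translate of $\Lambda_\ell$. The cardinality of $A$ is $|A|$, and $A^c:=\Z^d\setminus A$.

\subsection*{Notations for random variables}
We put $S_A:=\sum_{v\in A}X_v$, and $\F_A$ is the completed $\sigma$-field generated by $(X_v)_{v\in A}$. The $L^r$ norm is $\|\cdot\|_r$, and $\Phi$ is the standard normal distribution function. The distance $\mathcal W_p$ between two laws is the infimum of $\|Y-Y'\|_p$ over their couplings.

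\subsection*{Notations for functions}
We write $\hat f(t):=\int f(y)e^{-ity}dy$. Constants $C$ may change from line to line. They may depend on the law of the field and on a frequency cutoff $T$, but not on $n$, on other side lengths, or on the frequency.

\section{Main Theorems}\label{sec:main}
Throughout, $(X_v)_{v\in\Z^d}$ is real-valued and strictly stationary. Its strong mixing coefficients are
\[
\alpha(A,B):=\sup\bigl\{|\Pp(E\cap E')-\Pp(E)\Pp(E')|:E\in\F_A,\ E'\in\F_B\bigr\}.
\]
We use the following conditions.
\begin{itemize}[leftmargin=38pt]
\item[\textbf{[SM]}] For some $\eta\in(0,1]$ we have $\E|X_0|^{2+\eta}<\infty$, and there are $C_0<\infty$ and $a\ge a_0(d,\eta)$ such that, for all finite $A$ and all $B\subseteq A^c$,
\begin{equation}\label{eq:mix}
\alpha(A,B)\le C_0|A|\dist(A,B)^{-a}.
\end{equation}
\item[\textbf{[FD]}] $\E X_0^2<\infty$, and the field is $m$-dependent for some $m$. That is, $\F_A$ and $\F_B$ are independent whenever $\dist(A,B)>m$.
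\item[\textbf{[ND]}] $\sigma^2:=\sum_v\Cov(X_0,X_v)>0$.
\end{itemize}
Here $a_0(d,\eta)$ is a finite constant, fixed by the proofs, that depends only on $d$ and $\eta$. Any exponential rate qualifies. Unlike the Markov property, \eqref{eq:mix} is preserved when each $X_v$ is replaced by a fixed function of the sites near $v$.

\begin{definition}[Resonances]\label{def:res}
Let $\Res$ be the set of $t\in\R$ such that $e^{itS_A}$ is $\F_{A^c}$-measurable for every finite $A\subset\Z^d$.
\end{definition}

\begin{proposition}\label{prop:res}
Assume \textup{[ND]} and either \textup{[SM]} or \textup{[FD]}. Then $\Res=\{0\}$, or $\Res=(2\pi/h)\Z$ for some $h>0$. For every $t\notin\Res$ we have $\E e^{itS_n}\to0$.
\end{proposition}

We call $h$ the \emph{span} of the field, and set $h:=0$ if $\Res=\{0\}$. For i.i.d.\ variables it is the usual maximal span. For a function $f$, define
\[
f_h(y):=h\sum_{j\in\Z}f(y+jh)\quad\text{if }h>0,\qquad f_0(y):=\int_\R f .
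\]

\begin{theorem}[Local Limit Theorem]\label{thm:llt}
Assume \textup{[ND]} and either \textup{[SM]} or \textup{[FD]}, and let $h$ be the span. For every continuous $f$ with compact support,
\[
\sup_{z\in\R}\Bigl|\sigma_n\,\E f(S_n-z)-\varphi\Bigl(\frac{z-\E S_n}{\sigma_n}\Bigr)\,\E f_h(S_n-z)\Bigr|\longrightarrow0 .
\]
\end{theorem}

Thus the law of $S_n$ at the unit scale is determined by its mean, its variance and its residue modulo $h$. The classical statements follow.

\begin{corollary}\label{cor:llt}
Keep the assumptions of Theorem~\ref{thm:llt}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\sigma_n\Pp(S_n\in z+I)=|I|\,\varphi((z-\E S_n)/\sigma_n)+o(1)$, uniformly in $z$, for every bounded interval $I$ of length $|I|$, if and only if $\E e^{itS_n}\to0$ for all $t\in\Res\setminus\{0\}$. In particular this holds when $h=0$.
\item If $X_0$ is integer-valued, then $h$ is a positive integer $q$, and \eqref{eq:intro} holds uniformly in $k\in\Z$.
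\end{enumerate}
\end{corollary}

With third moments available, put $\kappa:=\sum_{u,v}\E[\bar X_0\bar X_u\bar X_v]$, where $\bar X_v:=X_v-\E X_v$.

\begin{theorem}[Edgeworth Expansion]\label{thm:edge}
Assume \textup{[ND]}, \textup{[SM]} and $\E|X_0|^{4+\eta}<\infty$. Let $b\ge0$, and let $U$ be uniform on $[-b/2,b/2]$ and independent of the field. Suppose that
\begin{equation}\label{eq:aper}
\E e^{it(S_n+U)}\to0\qquad\text{for all }t\in\Res\setminus\{0\}.
\end{equation}
Then, uniformly in $w\in\R$,
\begin{equation}\label{eq:edge}
\Pp\Bigl(W_n+\frac U{\sigma_n}\le w\Bigr)=\Phi(w)+\frac{\kappa}{6\sigma^3n^{d/2}}(1-w^2)\varphi(w)+o(n^{-d/2}).
\end{equation}
For $b=0$, condition \eqref{eq:aper} is also necessary for \eqref{eq:edge}.
\end{theorem}

Condition \eqref{eq:aper} holds automatically for $b=h$, so every such field has an expansion after the usual continuity correction.

\begin{remark}
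Our results are for real-valued fields summed over cubes. The constant $a_0$ is large and has not been optimized. We do not expect $4+\eta$ moments to be necessary in Theorem~\ref{thm:edge}.
\end{remark}

\section{Results for m-Dependent Random Fields}\label{sec:mdep}
Stationary $m$-dependent fields need not be finite-range functions of independent variables; the colorings of \cite{HL16} are examples. Nevertheless, their local limit theorem needs no more moments than in the i.i.d.\ case.

\begin{corollary}\label{cor:mdep}
Let the field be integer-valued and satisfy \textup{[FD]} and \textup{[ND]}. Then
\[
\sup_{k\in\Z}\Bigl|\sigma_n\Pp(S_n=k)-\varphi\Bigl(\frac{k-\E S_n}{\sigma_n}\Bigr)\Bigr|\to0
\]
if and only if $S_n$ is asymptotically equidistributed modulo the span $q$.
\end{corollary}

The residue in \eqref{eq:intro} need not be uniform or deterministic.

\begin{example}
Let $\xi_v\sim\mathrm{Bernoulli}(1/2)$ and $\xi_v'\sim\mathrm{Bernoulli}(1/4)$ be independent, and set
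\[
X_v:=2\xi_v+\sum_{\omega\in\{0,1\}^d}(-1)^{\omega_1+\dots+\omega_d}\xi'_{v+\omega}.
\]
This field is $1$-dependent with $\sigma^2=1$. Only $2^d$ corner variables $\xi'_v$ survive in $S_n$, so $\E(-1)^{S_n}=2^{-2^d}$. Even values are therefore favored by a fixed factor.
\end{example}

Stationarity of the infinite field cannot be dropped. The arrays in the next statement satisfy the hypotheses of \cite{LA23}, and hence \eqref{eq:LA}.

\begin{proposition}\label{prop:counter}
There are $1$-dependent arrays $(X_v^{(n)})_{v\in\Lambda_n}$ of pairwise independent variables, each uniform on $\{0,1,2,3\}$, for which \eqref{eq:intro} fails for every positive integer $q$.
\end{proposition}

\section{Application to Wasserstein-p Asymptotics}\label{sec:wp}
Theorem~\ref{thm:edge} turns the bound \eqref{eq:LA} into a limit. The constant has the same form as in the i.i.d.\ case \cite{Ess58,Rio11}.

\begin{corollary}\label{cor:wp}
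Let $p\ge1$. Assume the hypotheses of Theorem~\ref{thm:edge}, either with $b=0$, or with $b=1$ and $X_0$ integer-valued. Assume also that \eqref{eq:LA} holds for some exponent $p'>p$. Then
\[
\lim_{n\to\infty}n^{d/2}\,\mathcal W_p\bigl(\mathcal L(W_n),\mathcal N(0,1)\bigr)=\frac1\sigma\Bigl\|\frac{\kappa}{6\sigma^2}(Z^2-1)+U\Bigr\|_p ,
\]
where $Z\sim\mathcal N(0,1)$ is independent of $U$.
\end{corollary}

By \cite[Theorem~3.3]{LA23}, a stationary $m$-dependent field with $\sigma>0$ and $\E|X_0|^{p'+2}<\infty$ satisfies \eqref{eq:LA} with exponent $p'$. For such fields the limit therefore holds under \eqref{eq:aper} and a finite moment of some order greater than $\max(4,p+2)$.

\section{Overview of the Proofs}\label{sec:over}
Let $\psi_n(t):=\E e^{itS_n}$. The difficulty is to show that the integral of $|\psi_n|$ over a bounded set away from $\Res$ is $o(n^{-d/2})$. We work with
\[
\gamma_\ell(t):=\bigl\|\E[e^{itS_\ell}\mid\F_{\Lambda_\ell^c}]\bigr\|_2 .
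\]
Stein's method applies at small frequencies even after conditioning on the outside of a cube. By positive definiteness, it gives $\int\gamma_n^2\le Cn^{-d/2+\eps}$ on bounded sets. On its own this yields only about $n^{-d/4}$ for $\int|\psi_n|$. We need a second factor $\gamma_n$ and a small additional gain. Cutting the cube in half does not provide them, because the $n^{d-1}$ sites along the cut may be correlated with both halves.

Instead, we average $e^{itS_{\Lambda_n+x}}$ over $x$ in a cube of side about $n/2$, and call the result $G$. All these translates contain a common cube, which gives roughly $|\psi_n|\le\gamma_n\|G\|_2$. In the expansion of $\E|G|^{2k}$, one translate typically protrudes beyond all the others, which gives roughly
\[
\E|G|^{2k}\le\gamma_n\bigl(\E|G|^{4k}\bigr)^{1/2}.
\]
Iterating collects the factors $\gamma_n\gamma_n^{1/2}\gamma_n^{1/4}\cdots$, whose product approaches $\gamma_n^2$, and leaves a high moment of $G$.

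That moment supplies the gain. Two translates along one axis differ by two distant slabs, and this leads to a contracting recursion for the characteristic functions of slabs. Translates along one axis would not suffice for the whole argument: two of them coincide with probability of order $1/n$, which is not $o(n^{-d/2})$.

\appendix
\section{Fourier Analysis of the Sum}\label{app:A}

\subsection{Preliminaries and Notations}
We assume [ND] and either [SM] or [FD]. Subtracting a constant, we take $\E X_0=0$. We fix $\eps:=1/400$, and write $g_A:=e^{itS_A}$ when the frequency $t$ is understood.

We use Davydov's inequality \cite{Dav68}. If $Y$ is $\F_A$-measurable, $Y'$ is $\F_B$-measurable, and $1/r+1/r'<1$, then
\begin{equation}\label{eq:dav}
|\E[YY']-\E Y\,\E Y'|\le C\alpha(A,B)^{1-1/r-1/r'}\|Y\|_r\|Y'\|_{r'} .
\end{equation}
Under [FD], the bound \eqref{eq:mix} holds for every $a$. In both cases the field is ergodic and its covariances are absolutely summable. Hence $\Var(S_A)\le C|A|$ and $\sigma_n^2\sim\sigma^2n^d$.

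By duality and stationarity, for every cube $B$ of side $\ell$,
\begin{equation}\label{eq:dual}
\gamma_\ell(t)=\sup\bigl\{|\E[g_BF]|:F\text{ is }\F_{B^c}\text{-measurable},\ \|F\|_2\le1\bigr\},
\end{equation}
and the same holds with $\overline{g_B}$. Thus $\gamma_\ell(t)$ is nonincreasing in $\ell$, and $|\psi_n|\le\gamma_n$. It is continuous in $t$. We set $\gamma_0:=1$.

If $A\subseteq B$ and $g_B$ is $\F_{B^c}$-measurable, then $g_A=g_B\overline{g_{B\setminus A}}$ is $\F_{A^c}$-measurable. So $t\in\Res$ if and only if $\gamma_\ell(t)=1$ for all $\ell$. It follows that $\Res$ is a closed subgroup of $\R$. Moreover,
\begin{equation}\label{eq:per}
\gamma_\ell(t_0+s)=\gamma_\ell(s)\qquad(t_0\in\Res).
\end{equation}

For an integer $1\le L\le n/2$, define
\[
G_L:=L^{-d}\sum_{x\in\{0,\dots,L-1\}^d}g_{\Lambda_n+x}.
\]
Stationarity gives $\psi_n(t)=\E G_L$. All the translates contain a common cube $B$ of side $\lfloor n/2\rfloor$, so $\overline{g_B}G_L$ is $\F_{B^c}$-measurable. By \eqref{eq:dual},
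\begin{equation}\label{eq:first}
|\psi_n(t)|\le\gamma_{\lfloor n/2\rfloor}(t)\,\|G_L\|_2 .
\end{equation}

\subsection{Key Lemmas}
\begin{lemma}[Conditional Stein Identity]\label{lem:stein}
As $\ell\to\infty$,
\[
\E[FS_\ell e^{isS_\ell}]=is\sigma_\ell^2(1+o(1))\,\E[Fe^{isS_\ell}]+o(\sigma_\ell),
\]
uniformly over $|s|\le\ell^{-\eps}$ and over $\F_{\Lambda_\ell^c}$-measurable $F$ with $\|F\|_2\le1$.
\end{lemma}

\begin{lemma}[Conditional Characteristic Function]\label{lem:gamma}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\gamma_\ell(s)\le C/(|s|\ell^{d/2})$ for all $\ell\ge1$ and $0<|s|\le\ell^{-\eps}$.
\item There is $\delta>0$ such that $\gamma_\ell(s)\le1/4$ whenever $0<|s|\le\delta$ and $\ell\ge C|s|^{-2/d}$.
\item $\int_{-T}^T\gamma_\ell(t)^2dt\le C\ell^{-d/2+\eps}$ for each fixed $T$.
\item $\gamma_\ell\to0$ uniformly on compact subsets of $\R\setminus\Res$.
\end{enumerate}
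\end{lemma}

Proposition~\ref{prop:res} follows at once: $\Res$ is discrete by (b), and the second assertion is contained in (d).

\begin{lemma}[Major Arcs]\label{lem:major}
For every $t_0\in\Res$,
\[
\int_{|s|\le n^{-\eps}}\bigl|\psi_n(t_0+s)-\psi_n(t_0)e^{-\sigma_n^2s^2/2}\bigr|\,ds=o(n^{-d/2}).
\]
\end{lemma}

The next lemma is the main step of the paper.

\begin{lemma}[Minor Arcs]\label{lem:minor}
Fix $T$, and let $\mathfrak m_n:=\{|t|\le T:\dist(t,\Res)\ge n^{-\eps}\}$. Then
\[
\int_{\mathfrak m_n}|\psi_n(t)|\,dt\le Cn^{-d/2-1/200}.
\]
\end{lemma}

\begin{lemma}[Expansion at the Origin]\label{lem:origin}
Assume \textup{[SM]} and $\E|X_0|^{4+\eta}<\infty$, and let $\lambda_n:=\E W_n^3/6$. Then $n^{d/2}\lambda_n\to\kappa/(6\sigma^3)$, and
\[
\int_{|u|\le\sigma_nn^{-\eps}}\bigl|\psi_n(u/\sigma_n)-e^{-u^2/2}(1-i\lambda_nu^3)\bigr|\,\frac{du}{|u|}=o(n^{-d/2}).
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:llt}}
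Suppose first that $f$ is continuous, that $|f(y)|\le C/(1+y^2)$, and that $\hat f$ is supported in $[-T,T]$. Then
\[
\E f(S_n-z)=\frac1{2\pi}\int\hat f(t)e^{-itz}\psi_n(t)\,dt .
\]
Apply Lemma~\ref{lem:minor} on $\mathfrak m_n$, and Lemma~\ref{lem:major} near each of the finitely many relevant points of $\Res$. Since $\hat f$ is continuous, we get, uniformly in $z$,
\[
\sigma_n\E f(S_n-z)=\varphi(z/\sigma_n)\sum_{t_0\in\Res}\hat f(t_0)e^{-it_0z}\psi_n(t_0)+o(1).
\]
Poisson summation gives $f_h(y)=\sum_{t_0\in\Res}\hat f(t_0)e^{it_0y}$. So the sum above equals $\E f_h(S_n-z)$, which proves the theorem for such $f$.

The function $w(y):=(\frac{\sin y}{y})^2+(\frac{\sin(y+1)}{y+1})^2$ is of this type, and $(1+y^2)w(y)$ is bounded below by a positive constant. Now let $f$ be continuous with compact support, and let $\tau>0$. Convolve $f$ with a sufficiently concentrated Schwartz kernel that has integral one and a compactly supported Fourier transform. This gives a function $\tilde f$ of the first type with $|f-\tilde f|\le\tau w$. The case already proved, applied to $\tilde f$ and $w$, bounds the upper limit in the theorem by $C\tau\sup w_h$. Let $\tau\to0$. \qed

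\subsection{Proof of Theorem~\ref{thm:edge}}
The function $\Phi(w)+\lambda_n(1-w^2)\varphi(w)$ has a uniformly bounded derivative. Its Fourier--Stieltjes transform is $H_n(u):=e^{-u^2/2}(1-i\lambda_nu^3)$. Let $\omega(t):=\E e^{itU}$. By Esseen's smoothing inequality \cite[Section~XVI.3]{Fel71}, its uniform distance from the left side of \eqref{eq:edge} is at most
\[
\frac1\pi\int_{-T}^T|\psi_n(t)\omega(t)-H_n(\sigma_nt)|\,\frac{dt}{|t|}+\frac{C_1}{T\sigma_n},
\]
where $C_1$ does not depend on $T$. We show that the integral is $o(n^{-d/2})$ for fixed $T$.

On $|t|\le n^{-\eps}$, Lemma~\ref{lem:major} gives $\int|\psi_n|\le Cn^{-d/2}$. Since $|\omega(t)-1|\le Ct^2$, we may replace $\omega$ by $1$ and apply Lemma~\ref{lem:origin}. Outside this interval, $H_n(\sigma_nt)$ is smaller than any power of $1/n$. The set $\mathfrak m_n$ contributes at most $Cn^{\eps-d/2-1/200}=o(n^{-d/2})$. By Lemma~\ref{lem:major}, the arc around $t_0\in\Res\setminus\{0\}$ contributes at most $Cn^{-d/2}(|\psi_n(t_0)\omega(t_0)|+o(1))$, which is $o(n^{-d/2})$ by \eqref{eq:aper}. Letting $T\to\infty$ proves \eqref{eq:edge}.

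If \eqref{eq:edge} holds with $b=0$, subtracting it at two points gives the statement about intervals in Corollary~\ref{cor:llt}(a). That corollary then gives \eqref{eq:aper}. \qed

\section{Proofs of Lemmas~\ref{lem:stein}, \ref{lem:gamma} and~\ref{lem:major}}\label{app:B}

\begin{proof}[Proof of Lemma~\ref{lem:stein}]
Let $R:=\lfloor\ell^{\eps\eta/(10d)}\rfloor$ under [SM], and $R:=m$ under [FD]. Let $J$ be the set of sites at distance greater than $R$ from $\Lambda_\ell^c$. For $v\in J$ put
\[
Y_v:=\sum_{|u-v|\le R}X_u,\qquad \xi_v:=X_v(1-e^{-isY_v}),\qquad \Xi:=\sum_{v\in J}\xi_v .
\]
We have $F(X_v-\xi_v)e^{isS_\ell}=X_v\cdot Fe^{is(S_\ell-Y_v)}$, and the second factor depends only on sites at distance greater than $R$ from $v$. The expectation therefore vanishes under [FD]. Under [SM], \eqref{eq:dav} with $r=2+\eta$ and $r'=2$ bounds it by $CR^{-a\eta/6}$, which is at most $C\ell^{-d}$ if $a_0$ is large. Also $\|S_\ell-S_J\|_2^2\le C|\Lambda_\ell\setminus J|=o(\ell^d)$. Hence
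\[
\E[FS_\ell e^{isS_\ell}]=\E\Xi\cdot\E[Fe^{isS_\ell}]+\mathcal O(\|\Xi-\E\Xi\|_2)+o(\sigma_\ell).
\]
It remains to show that $\E\xi_v=is(\sigma^2+o(1))$ and $\|\Xi-\E\Xi\|_2^2=o(\ell^d)$.

Under [FD], dominated convergence as $s\to0$ gives the first statement, and also $\E|\xi_v|^2=o(1)$. The second follows because $\xi_u$ and $\xi_v$ are independent when $|u-v|>3m$.

Under [SM] we have $|s|^\eta R^{2d}\to0$. The bounds $|1-e^{-iy}-iy|\le2|y|^{1+\eta}$ and $|1-e^{-iy}|^2\le4|y|^\eta$, together with H\"older's inequality, give
\[
|\E\xi_v-is\E[X_vY_v]|\le C|s|^{1+\eta}R^{2d}=o(|s|),\qquad \E|\xi_v|^2\le C|s|^\eta R^d .
\]
Since $\E[X_vY_v]\to\sigma^2$, the first statement follows. In the variance of $\Xi$, pairs with $|u-v|\le3R$ contribute at most $C\ell^d|s|^\eta R^{2d}=o(\ell^d)$. For the other pairs, $|\xi_v|\le2|X_v|$ and \eqref{eq:dav} bound the covariance by $C(R^d|u-v|^{-a})^{\eta/(2+\eta)}$. These terms sum to $o(\ell^d)$ if $a_0$ is large.
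\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gamma}]
(a) The left side in Lemma~\ref{lem:stein} has modulus at most $\sigma_\ell$. Taking the supremum over $F$ gives $|s|\sigma_\ell^2\gamma_\ell(s)\le C\sigma_\ell$ for large $\ell$. For bounded $\ell$ the claim is trivial, since $|s|\le1$.

(b) Let $\ell(s):=\lceil(4C/|s|)^{2/d}\rceil$, with $C$ as in (a). For small $s$ we have $|s|\le\ell(s)^{-\eps}$, so $\gamma_{\ell(s)}(s)\le1/4$. Now use monotonicity in $\ell$.

(c) The function $\gamma_\ell^2$ is the characteristic function of the difference $Y$ of two copies of $S_\ell$ that are conditionally independent given $\F_{\Lambda_\ell^c}$. Let $\rho:=\ell^{-\eps}$ and $\Delta(t):=\max(1-|t|/\rho,0)$, so that $\hat\Delta\ge0$. For every $c\in\R$, part (a) gives
\[
\int\gamma_\ell(t)^2\Delta(t-c)\,dt=\E[e^{icY}\hat\Delta(Y)]\le\E\hat\Delta(Y)\le\int_{-\rho}^{\rho}\gamma_\ell(s)^2ds\le C\ell^{-d/2}.
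\]
At most $C/\rho$ translates of $\Delta$ are needed to sum to $1$ on $[-T,T]$.

(d) If $t\notin\Res$, then $\gamma_k(t)<1$ for some $k$. For a cube $A$ of side $k$, put
\[
\phi_A:=1-\overline{g_A}\,\E[g_A\mid\F_{A^c}],\qquad\text{so that}\quad\E\phi_A=1-\gamma_k(t)^2>0 .
\]
If $A\subseteq\Lambda_\ell$ and $F$ is $\F_{\Lambda_\ell^c}$-measurable, then
\[
\E[\phi_Ag_{\Lambda_\ell}F]=\E\bigl[(g_A-\E[g_A\mid\F_{A^c}])\,g_{\Lambda_\ell\setminus A}F\bigr]=0 .
\]
Let $\phi^*$ be the average of $\phi_A$ over all such $A$. By \eqref{eq:dual},
\[
(1-\gamma_k(t)^2)\,\gamma_\ell(t)\le\|\phi^*-\E\phi^*\|_2 .
\]
The right side tends to $0$ by the mean ergodic theorem. Dini's theorem makes the convergence uniform on compact sets.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:major}]
Let $t=t_0+s$ with $0<|s|\le n^{-\eps}$. By \eqref{eq:per} and Lemma~\ref{lem:gamma}(a), we have $\gamma_r(t)\le C/(|s|r^{d/2})$ for $1\le r\le n$. Take $L:=\lfloor n/2\rfloor$. If $|x-y|=r<L$, then $(\Lambda_n+x)\setminus(\Lambda_n+y)$ contains a cube of side $r$. So \eqref{eq:dual} gives $|\E[g_{\Lambda_n+x}\overline{g_{\Lambda_n+y}}]|\le\gamma_r(t)$, and
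\[
\|G_L\|_2^2\le CL^{-d}\Bigl(1+\sum_{r=1}^{L}\frac{r^{d-1}}{|s|r^{d/2}}\Bigr)\le\frac C{|s|n^{d/2}} .
\]
With \eqref{eq:first}, this yields
\begin{equation}\label{eq:dom}
|\psi_n(t_0+u/\sigma_n)|\le C\min(1,|u|^{-3/2})\qquad(|u|\le\sigma_nn^{-\eps}).
\end{equation}

The variable $F:=e^{it_0S_n}$ is $\F_{\Lambda_n^c}$-measurable. By Lemma~\ref{lem:stein}, the function $\chi(u):=\E[Fe^{iuW_n}]=\psi_n(t_0+u/\sigma_n)$ satisfies $\chi'(u)=-u\chi(u)+o(1)$, uniformly on bounded intervals. Hence $\chi(u)-\psi_n(t_0)e^{-u^2/2}\to0$ for each $u$. Dominated convergence, with the bound \eqref{eq:dom}, completes the proof.
\end{proof}

\section{Proof of Lemma~\ref{lem:minor}}\label{app:C}
Let $n$ be large, and put $n_0:=\lceil n^{1/(100d)}\rceil$. We first note that
\begin{equation}\label{eq:contract}
\gamma_{n_0}(t)\le1/4\qquad(t\in\mathfrak m_n).
\end{equation}
If $\dist(t,\Res)\ge\delta$, this is Lemma~\ref{lem:gamma}(d). Otherwise it follows from \eqref{eq:per} and Lemma~\ref{lem:gamma}(b), because $Cn^{2\eps/d}\le n_0$.

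We take $a_0\ge200d^2$. Suppose that $|Y|,|Y'|\le1$, that $Y$ depends on at most $n^d$ sites, and that $Y'$ depends on sites at distance at least $n_0$ from these. Then \eqref{eq:mix} and \eqref{eq:dav} give
\begin{equation}\label{eq:indep}
|\E[YY']-\E Y\,\E Y'|\le Cn^{-d}.
\end{equation}
All estimates below are uniform in $t\in\mathfrak m_n$.

\subsection{Averaging Along One Axis}
Let $\Pi_j:=[j]\times[n]^{d-1}$ and $\beta_j:=|\E g_{\Pi_j}|^2$. For $2n_0\le j\le n$ and $1\le L\le j/2$, define
\[
V_{j,L}:=\frac1L\sum_{x=0}^{L-1}g_{\Pi_j+xe_1}.
\]
If $|x-y|=r\ge1$, then $g_{\Pi_j+xe_1}\overline{g_{\Pi_j+ye_1}}=g_A\overline{g_{A'}}$, where $A$ and $A'$ are translates of $\Pi_r$ at distance at least $j/2$. By \eqref{eq:indep}, its expectation is $\beta_r+\mathcal O(n^{-d})$. Therefore
\begin{equation}\label{eq:V}
\E|V_{j,L}|^2\le\frac1L+\frac2L\sum_{r=1}^{L-1}\beta_r+Cn^{-d}.
\end{equation}

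We claim that $\beta_j\le(2n_0/j)^{1/2}$ for $1\le j\le n$. This is trivial for $j\le2n_0$. For larger $j$ we use induction, with $L:=\lfloor j/2\rfloor\ge j/3$. The right side of \eqref{eq:V} is then at most
\[
5(2n_0/L)^{1/2}+Cn^{-d}\le10(2n_0/j)^{1/2}.
\]
The slabs in $V_{j,L}$ contain a common cube of side $n_0$, and $\E V_{j,L}=\E g_{\Pi_j}$. By \eqref{eq:dual} and \eqref{eq:contract}, we get $\beta_j\le\frac1{16}\E|V_{j,L}|^2$, which proves the claim. Inserting it in \eqref{eq:V} with $j=n$ gives
\begin{equation}\label{eq:V2}
\E|V_{n,L}|^2\le C(n_0/L)^{1/2}\qquad(1\le L\le n/2).
\end{equation}

\subsection{A High Moment}
Let $K$ be the power of two with $4d\le K<8d$, and let $M:=(12K^2)^4$. Put $L_i:=n_0M^i$ for $0\le i\le i^*$, where $i^*$ is the largest index with $L_{i^*}\le n/2$. Define $\mu_k(i):=\E|G_{L_i}|^{2k}$. We show that
\begin{equation}\label{eq:high}
\mu_K(i)\le CM^{-id}.
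\end{equation}
Since $G_L$ is an average of translates of $V_{n,L}$, it suffices to bound $\E|V_{n,L_i}|^{2K}$.

Split $\{0,\dots,L_i-1\}$ into $\nu:=M^{i/2}$ blocks of length $\ell:=n_0\nu$. Let $D_j$ be the modulus of the average of $g_{\Lambda_n+xe_1}$ over $x$ in the $j$-th block, for $0\le j<\nu$. Then
\[
|V_{n,L_i}|\le\frac1\nu\sum_jD_j,\qquad 0\le D_j\le1,\qquad \E D_j=\E D_0\le CM^{-i/8},
\]
where the last bound is \eqref{eq:V2}. Sites common to all the translates in a block do not affect the modulus. So $D_j$ depends only on the two slabs whose first coordinates lie in $(j\ell,(j+1)\ell]$ and in $(n+j\ell,n+(j+1)\ell]$. If $|j-j'|\ge2$, the slabs of $D_j$ and $D_{j'}$ are at distance at least $n_0$.

Given indices $j_1,\dots,j_{2K}$, choose a maximal subfamily whose members differ pairwise by at least $2$, and let $r$ be its size. By \eqref{eq:indep},
\[
\E[D_{j_1}\cdots D_{j_{2K}}]\le(\E D_0)^r+Cn^{-d}.
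\]
Every other index is within $1$ of a chosen one, so at most $C\nu^r$ tuples have a given $r$. Hence
\[
\E|V_{n,L_i}|^{2K}\le C(\E D_0+\nu^{-1})^{2K}+Cn^{-d}\le CM^{-iK/4}+Cn^{-d}.
\]
As $K\ge4d$ and $M^i\le n$, this proves \eqref{eq:high}.

\subsection{Descending to the Second Moment}
We claim that, for $1\le k\le K$ and $1\le i\le i^*$,
\begin{equation}\label{eq:double}
\mu_k(i)\le\gamma_{L_{i-1}}(t)\,\mu_{2k}(i-1)^{1/2}+\tfrac12M^{-3d/4}\mu_k(i-1).
\end{equation}
Write $L:=L_i$ and $L':=L_{i-1}$. For $c\in\{0,\dots,M-1\}^d$, let $G^{(c)}$ be the average of $g_{\Lambda_n+x}$ over the cell $x\in cL'+\{0,\dots,L'-1\}^d$. Each $G^{(c)}$ has the law of $G_{L'}$, and $G_L$ is their average. So $\mu_k(i)$ is the average, over all tuples $(c_1,\dots,c_{2k})$, of
\begin{equation}\label{eq:prod}
\E\Bigl[\prod_{j\le k}G^{(c_j)}\prod_{j>k}\overline{G^{(c_j)}}\Bigr].
\end{equation}
Call a tuple \emph{separated} if, in some coordinate, one $c_j$ exceeds all the others by at least $2$.

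If a tuple is not separated, then in each of the $d$ coordinates two of its entries differ by at most $1$. The proportion of such tuples is at most $(6k^2/M)^d\le\frac12M^{-3d/4}$. For them, H\"older's inequality bounds \eqref{eq:prod} by $\mu_k(i-1)$.

Now take a separated tuple. Say the coordinate is the first, and the largest entry is $y:=(c_j)_1$. Consider the cube of side $L'$ given by
\[
B:=\bigl((n+(y-1)L',\,n+yL']\times(L,L+L']^{d-1}\bigr)\cap\Z^d .
\]
Since $L'\le L\le n/2$, it lies in $\Lambda_n+x$ for every $x$ in the cell $c_j$. It is disjoint from $\Lambda_n+x$ for every $x$ in the other cells of the tuple. The product in \eqref{eq:prod} is therefore $g_BF$ or $\overline{g_B}F$, where $F$ is $\F_{B^c}$-measurable and $|F|=\prod_{j'}|G^{(c_{j'})}|$. H\"older's inequality gives $\|F\|_2^2\le\mu_{2k}(i-1)$. With \eqref{eq:dual}, this proves \eqref{eq:double}.

Put
\[
I_k(i):=\int_{\mathfrak m_n}\mu_k(i)\,dt,\qquad \theta_k:=\frac d2-\eps+\frac kK\Bigl(\frac d4+\eps\Bigr).
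\]
Then $\theta_k\le\theta_K=3d/4$ for $k\le K$, and $2\theta_k=\theta_{2k}+d/2-\eps$. We show, for $k=K,K/2,\dots,1$ in turn, that
\begin{equation}\label{eq:I}
I_k(i)\le CM^{-i\theta_k}\qquad(0\le i\le i^*).
\end{equation}
The case $k=K$ follows from \eqref{eq:high}. Assume \eqref{eq:I} for $2k$. Integrate \eqref{eq:double}, and use the Cauchy--Schwarz inequality and Lemma~\ref{lem:gamma}(c). This gives
\[
M^{i\theta_k}I_k(i)\le C+\tfrac12M^{(i-1)\theta_k}I_k(i-1).
\]
Since $I_k(0)\le2T$, we obtain \eqref{eq:I} for $k$.

Finally, $M^{i^*}\ge n/(2Mn_0)$ and $d/2-\eps+1/32\le\theta_1\le3d/4$. By \eqref{eq:first}, Lemma~\ref{lem:gamma}(c) and \eqref{eq:I},
\[
\int_{\mathfrak m_n}|\psi_n|\le Cn^{-d/4+\eps/2}\Bigl(\frac{n_0}{n}\Bigr)^{\theta_1/2}\le Cn^{-d/2+\eps-1/64+3/800}\le Cn^{-d/2-1/200}.
\]
This proves Lemma~\ref{lem:minor}. \qed

\section{Proof of Lemma~\ref{lem:origin}}\label{app:D}
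Among three sites of diameter $r$, one is at distance at least $r/2$ from the other two. So \eqref{eq:dav} shows that the series defining $\kappa$ converges absolutely. Hence $\E S_n^3=\kappa n^d+o(n^d)$, which is the first assertion.

Let $R:=\lfloor n^{\eps\eta/(10d)}\rfloor$ and $0<s\le n^{-\eps}$, so that $R^d\le s^{-\eta/10}$. For $v\in\Lambda_n$, let $Y_v$ and $Y_v'$ be the sums of $X_u$ over the sites $u\in\Lambda_n$ with $|u-v|\le R$ and $|u-v|\le2R$, respectively. Put
\[
\xi_v:=X_v(1-e^{-isY_v}),\qquad\zeta_v:=(\xi_v-\E\xi_v)(1-e^{-isY_v'}).
\]
We write $\approx$ for equality up to $\mathcal O(n^{-5d})$. If $a_0$ is large, then \eqref{eq:dav} gives
\begin{gather*}
\E[X_ve^{is(S_n-Y_v)}]\approx0,\qquad\E[(\xi_v-\E\xi_v)e^{is(S_n-Y_v')}]\approx0,\\
\E[X_v(S_n-Y_v)]\approx0,\qquad \E[X_v(S_n-Y_v)^2]\approx0,\qquad\E[X_vY_v(S_n-Y_v')]\approx0 .
\end{gather*}
It also gives $\Cov(\zeta_u,\zeta_v)\approx0$ for $|u-v|>5R$. The first line implies
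\begin{equation}\label{eq:ode0}
\psi_n'(s)=i\sum_v(\E\xi_v+\E\zeta_v)\,\psi_n(s)+\mathcal O\Bigl(\Bigl\|\sum_v(\zeta_v-\E\zeta_v)\Bigr\|_2+n^{-d}\Bigr).
\end{equation}

Using $|1-e^{-iy}|\le|y|$ in $\xi_v$, and $|1-e^{-iy}|\le2|y|^{\eta/2}$ in the other factor, we get $\|\zeta_v\|_2\le C(sR^d)^{1+\eta/2}$. The norm in \eqref{eq:ode0} is therefore at most
\[
Cn^{d/2}R^{2d}s^{1+\eta/2}+Cn^{-d}\le C\sigma_ns^{1+\eta/4}+Cn^{-d}.
\]
Taylor's formula gives
\[
i(\E\xi_v+\E\zeta_v)=-s\E[X_vY_v]-\frac{is^2}2\E[2X_vY_vY_v'-X_vY_v^2]+\mathcal O(s^3R^{3d}).
\]
By the second line of estimates above, the two expectations are $\approx\E[X_vS_n]$ and $\approx\E[X_vS_n^2]$. Also $s^3R^{3d}\le s^{5/2}$. Thus, for $0\le u\le\sigma_nn^{-\eps}$, the function $\chi(u):=\psi_n(u/\sigma_n)$ solves $\chi'=P\chi+Q$ with
\[
P(u)=-u-3i\lambda_nu^2+\mathcal O(u^{5/2}\sigma_n^{-3/2}),\qquad|Q(u)|\le C(u/\sigma_n)^{1+\eta/4}+Cn^{-d}.
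\]
For large $n$ we have $|P(u)+u|\le u/2$ on this range, and
\[
\chi(u)=e^{\int_0^uP}+\int_0^uQ(y)\,e^{\int_y^uP}dy .
\]
The first term differs from $e^{-u^2/2}(1-i\lambda_nu^3)$ by at most $C\sigma_n^{-3/2}(u^{7/2}+u^6)e^{-u^2/4}$. Since $\int_0^ue^{-(u^2-y^2)/4}dy\le C\min(u,1/u)$, the second term is at most
\[
C\min(u,1/u)\bigl((u/\sigma_n)^{1+\eta/4}+n^{-d}\bigr).
\]
Integrating both errors against $du/u$ gives $\mathcal O(\sigma_n^{-3/2}+\sigma_n^{-1}n^{-\eps\eta/4}+n^{-d})$, which is $o(n^{-d/2})$. Negative $u$ follow by conjugation. \qed

\section{Proofs of Other Results}\label{app:E}

\begin{proof}[Proof of Corollaries~\ref{cor:llt} and~\ref{cor:mdep}]
By approximation from above and below, the statement about intervals in (a) is equivalent to Theorem~\ref{thm:llt} with $\E f_h(S_n-z)$ replaced by $\int f$. This settles the case $h=0$. For $h>0$, the function $z\mapsto\E f_h(S_n-z)$ is $h$-periodic. So the statement holds exactly when this function tends to $\int f$ uniformly for every $f$. Every continuous $h$-periodic function has the form $f_h$, so this means that $S_n$ is asymptotically equidistributed modulo $h$. Weyl's criterion gives (a).

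For (b), note that $2\pi\in\Res$, so $h$ is a positive integer $q$. Apply Theorem~\ref{thm:llt} with $f(y)=\max(1-|y|,0)$ and $z=k$. Corollary~\ref{cor:mdep} follows from \eqref{eq:intro}: sufficiency is immediate, and for necessity we take $q$ consecutive values of $k$ near $\E S_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $N:=n^d$ with $n\ge2$, and let $(\xi_v)_{v\in\Lambda_n}$ be independent fair bits. Given these, let $(\xi_v')$ be uniform among the bit vectors whose sum is odd exactly when $\sum_v\xi_v>N/2$. Set $X_v^{(n)}:=2\xi_v+\xi_v'$. Any $N-1$ of these variables are independent and uniform. Two nonempty sets at distance greater than $1$ cannot cover $\Lambda_n$, so the array is $1$-dependent.

Omit one site and apply the bivariate central limit theorem. With $Z_1,Z_2$ independent standard normal variables, we get $\E(-1)^{S_n}\to0$ and
\[
\E\bigl[(-1)^{S_n}\mathbf 1\{S_n>\E S_n\}\bigr]\to-\E\bigl[\operatorname{sgn}(Z_1)\mathbf 1\{2Z_1+Z_2>0\}\bigr]\ne0 .
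\]
Suppose that \eqref{eq:intro} held. Multiply it by $(-1)^k/\sigma_n$ and sum over $k>\E S_n$, using Chebyshev's inequality for the tail. The left side above would then be $\frac12\E(-1)^{S_n}+o(1)$ for even $q$, and $o(1)$ for odd $q$. Both tend to $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wp}]
Let $Q_n$ be the quantile function of $\widetilde W_n:=W_n+U/\sigma_n$, and put $c(z):=\kappa(z^2-1)/(6\sigma^3)$. For $\tau>0$, the expansion \eqref{eq:edge} gives
\[
\Pp\bigl(\widetilde W_n\le z+(c(z)\pm\tau)n^{-d/2}\bigr)=\Phi(z)\pm\tau\varphi(z)n^{-d/2}+o(n^{-d/2}),
\]
locally uniformly in $z$. Hence $n^{d/2}(Q_n(\Phi(z))-z)\to c(z)$ locally uniformly.

On an extended probability space, choose a standard normal $Z_n$ such that $\widetilde W_n=Q_n(\Phi(Z_n))$. In both cases $W_n$ is almost surely a nondecreasing function of $\widetilde W_n$; for $b=1$ it is obtained by rounding $S_n+U$. So $(W_n,Z_n)$ is the monotone coupling, which is optimal for every exponent at least $1$. Moreover,
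\[
n^{d/2}(W_n-Z_n)-c(Z_n)+U/\sigma\to0\quad\text{in probability}.
\]
The variable $U$ is independent of $W_n$, and $W_n-Z_n\to0$ in probability. Thus $n^{d/2}(W_n-Z_n)$ converges in law to $c(Z)-U/\sigma$, with $Z$ and $U$ independent. It is bounded in $L^{p'}$ by assumption, so its $L^p$ norm converges. Since $U$ is symmetric, the limit is the stated one.
\end{proof}

\end{document}
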